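\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}

\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbC}{\mathbb C}
\newcommand{\oM}{\overline{\mathcal M}}
\def\d{{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hcA}{\widehat{\mathcal A}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sfl}{\mathsf l}
\newcommand{\sH}{\mathsf H}
\newcommand{\hH}{\widehat H}
\newcommand{\ovr}{\overline r}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Coef}{\mathrm{Coef}}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
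\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Quantization of the bihamiltonian structure]{Quantization of the bihamiltonian structure of the DR hierarchy in the semisimple case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The double ramification (DR) hierarchy of a semisimple homogeneous cohomological field theory (CohFT) is Hamiltonian for a pencil of Poisson brackets. Buryak and Rossi quantized it with respect to the constant bracket. For the other brackets, which generalize classical $W$-algebras, quantizations were known for special hierarchies, such as those of Drinfeld and Sokolov. We prove that the hierarchy of every semisimple homogeneous CohFT can be quantized with respect to every bracket of the pencil. For the nondegenerate brackets we also give a formula. We extend Dubrovin's almost duality to all genera, and we show that the DR hierarchy of the dual CohFT is the original hierarchy written in Darboux coordinates of the chosen bracket. For the trivial CohFT we prove that the formula gives, up to a local canonical transformation, all the local integrals of motion of the Virasoro algebra at any central charge.
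\end{abstract}


\maketitle

\section{Introduction}

The hierarchy that Dubrovin and Zhang \cite{DZ01} attach to a semisimple homogeneous cohomological field theory (CohFT) carries two Poisson brackets of rather different nature. In suitable coordinates the first one is the bracket of free bosons. The second one is the Virasoro algebra for the trivial CohFT, and a classical $W$-algebra for the CohFT of a simple singularity.

The double ramification (DR) hierarchy of Buryak \cite{Bur15a} describes the same integrable system through intersection numbers on the moduli spaces of stable curves. Buryak, Rossi and Shadrin \cite{BRS21} proposed an explicit second Poisson operator $K^\DR$ for it. In the semisimple case Buryak and Rossi \cite{BR24} proved that $K^\DR$ makes the DR hierarchy bihamiltonian and corresponds to the second bracket of Dubrovin and Zhang.

A main feature of the DR hierarchy is that it has a quantization \cite{BR16b}. That construction, like the later work on it (see, e.g., \cite{IR24,BH26}), concerns the first bracket. The quantum integrable systems of conformal field theory come from the second one. These are the quantum KdV hierarchy studied by Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ96} and the quantum Drinfeld--Sokolov hierarchies. Feigin and Frenkel \cite{FF96} proved their existence using screening operators and quantum groups, which are not available for a general CohFT. So there are two questions. Can the second Hamiltonian structure always be quantized? Does the geometry of the DR cycle see this quantization?

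In this paper we answer both questions positively in the semisimple case. Theorem~\ref{thm:main} says that a quantization exists for every bracket of the pencil, including the degenerate ones. Theorem~\ref{thm:dual} treats the nondegenerate brackets explicitly. Such a bracket has Darboux coordinates \cite{Get02}, and we show that, in well chosen ones, the hierarchy is again a DR hierarchy. The corresponding CohFT extends the almost duality of \cite{Dub04} to all genera. Replacing $\lambda_g$ by a Calabi--Yau triple Hodge class then gives commuting quantum Hamiltonians. They depend rationally on the point of the pencil, and at the first bracket they are those of \cite{BR16b}. Theorem~\ref{thm:KdV} says that for the trivial CohFT they are conjugate to the quantum KdV Hamiltonians of the Virasoro algebra.

The main idea is to deform commuting Hamiltonians by expressions bilinear in conserved densities and currents. Such deformations come from the physics literature \cite{BBL09,SZ17}, where their relation to field-dependent changes of coordinates is also known \cite{CNT19}. They make sense in any vertex algebra and preserve commutativity. We show that Givental's group acts on DR hierarchies by deformations of this kind for the first bracket (its action on the Dubrovin--Zhang side was computed in \cite{BPS12}). The homogeneity of the $R$-matrix then allows us to obtain the same transformation of the flows from a bilinear deformation for the \emph{second} bracket. This reduces everything to KdV. There we combine a rigidity argument with a vanishing of Hodge integrals. The former uses fermions, applied to the quantum DR hierarchy in \cite{IR24}. The latter uses the anharmonic oscillator of \cite{DT99,BLZ01}, though none of the conjectures made there. The cubic Hodge class in our duality was related to KdV in a different way in \cite{Ale21}.

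All our statements are formal, and we do not treat nonsemisimple CohFTs. In rank greater than one we do not compare our two quantizations with each other or with those of \cite{FF96}.

\subsection*{Notation and conventions}
\begin{itemize}
\item Repeated upper and lower indices are summed over, and a dot denotes $\frac{d}{ds}$.
\item For a Laurent series $f$ in $z$, we denote by $[f]_+$ its part with nonnegative powers.
\item The operator $\Deg$ multiplies $H^{2i}(\oM_{g,n})$ by $i$. Forgetful maps are denoted by $\pi$.
\item We put $\Lambda(s):=\sum s^i\lambda_i$ and $\gamma(z):=\exp\big(\sum_{k\ge1}\frac{B_{2k}}{2k(2k-1)}z^{2k-1}\big)$, so that $\Gamma(a)\sim\sqrt{2\pi}\,a^{a-1/2}e^{-a}\gamma(1/a)$.
\end{itemize}

\section{DR hierarchy and quantization}

\subsection{CohFTs}

A \emph{CohFT} is a family of $S_n$-equivariant maps $c_{g,n}\colon V^{\otimes n}\to H^{\mathrm{even}}(\oM_{g,n})$ satisfying the two gluing axioms for a metric $\eta$ on $V$. No unit is required. Let $N:=\dim V$ and $W:=V[[z]]$. A CohFT is \emph{semisimple} if the algebra defined by $c_{0,3}$ is. It is \emph{homogeneous} if it has a unit $e$, the space $V$ is graded with $\deg e=0$, and for some $\ovr\in V$ and $\delta\in\mbC$
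$$
\Deg c_{g,n}(\otimes v_i)+\pi_*c_{g,n+1}(\otimes v_i\otimes\ovr)=\Big(\sum\deg v_i+\delta(g-1)\Big)c_{g,n}(\otimes v_i).
$$
In this case we put $\mu:=\deg-\frac\delta2\in\End V$.

We use Givental's action as in \cite{PPZ15}. For $T\in z^2W$, the CohFT $T.c$ is $\sum_m\frac1{m!}\pi_*c_{g,n+m}(\,\cdot\otimes T(\psi)^{\otimes m})$. For $R\in1+z\End(V)[[z]]$ with $R(z)R(-z)^*=1$, the CohFT $R.c$ is the sum over stable graphs with $c$ at the vertices, $R^{-1}(\psi)$ at the legs, and the symmetric tensor
$$
S_R(z,w):=\frac{1-R^{-1}(z)R^{-1}(w)^*}{z+w}\in W\widehat\otimes W
$$
at the edges. One has $R.T.c=(RT).R.c$. For $\varpi=\sum_b\varpi_b(-z)^{-b-1}$ put $S_R\varpi:=\sum_b(\Coef_{w^b}S_R)\varpi_b$. Since $R(z)S_R=\frac{R(z)-R(-w)}{z+w}$, we have
\begin{equation}\label{eq:graph}
[R\varpi]_+=-R\,S_R\varpi.
\end{equation}
By Teleman's theorem \cite{Tel12} (see also \cite{PPZ15}), a semisimple homogeneous CohFT with degree zero part $\omega$ has the form
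\begin{equation}\label{eq:Teleman}
c=R.T.\omega,\qquad T=z(e-R^{-1}e),\qquad [R_{m+1},\ovr\,\cdot\,]=(m+\mu)R_m.
\end{equation}

\subsection{The Hamiltonians and the two brackets}

Let $\hcA:=\mbC[[u^\alpha]][u^\alpha_{\ge1}][[\eps]]$, with $\deg u^\alpha_k=k$ and $\deg\eps=-1$. Local functionals, Poisson operators and Miura transformations are defined as in \cite{BR24}. For a CohFT $c$ and $f\in W$ put
$$
g_f:=\sum_{g,n}\frac{\eps^{2g}}{n!}\int_{\oM_{g,n+1}}\lambda_g\DR_g\big(-{\textstyle\sum a_i},a_1,\dots,a_n\big)\,c_{g,n+1}\big(f(\psi_1)\otimes\otimes_ie_{\alpha_i}\big)\Big|_{\prod a_i^{b_i}\mapsto\prod u^{\alpha_i}_{b_i}}.
$$
Define $g_{f;h}$ in the same way, with one more point of multiplicity $0$ that carries $h(\psi)$. The Hamiltonians of the DR hierarchy are
$$
H_f:=\int\big(\eta(f(0),u)+g_{[f/z]_+}\big)dx,\qquad f\in W.
$$
They commute for the operator $\eta^{-1}\d_x$ \cite{Bur15a}. Let $D_f$ be the flow generated by $H_{zf}$. By \cite[Section~3]{BR16a},
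\begin{equation}\label{eq:current}
D_h\big(\eta(f(0),u)+g_{[f/z]_+}\big)=\d_xg_{f;h}.
\end{equation}
Both facts follow from the gluing axioms and the formula of \cite{BSSZ15} for a psi-class times a DR cycle, so they need no unit. If there is a unit, then $D_e=\d_x$.

\begin{theorem}[\cite{BR24}]\label{thm:BR}
For a semisimple homogeneous CohFT, the operator $K^\DR$ of \cite{BRS21} is Poisson and compatible with $\eta^{-1}\d_x$. With respect to $K^\DR$, the Hamiltonian $H_f$ generates the flow $D_h$, where $h=\big[\big(z\d_z+\frac12+\mu+z^{-1}\ovr\,\cdot\,\big)f\big]_+$.
\end{theorem}

We will not need the formula for $K^\DR$, because this property determines it.

\begin{lemma}\label{lem:unique}
For a CohFT with unit, a matrix differential operator that kills $\frac{\delta H_f}{\delta u}$ for all $f$ is zero.
\end{lemma}
\begin{proof}
Let $\sum_{k\le m}A_k\d_x^k$ be its lowest nonzero term in $\eps$. At $\eps=0$ the gradients of $\sum_a y^aH_{e_\alpha z^a}$ form an invertible matrix $\Psi(y)$. By the genus $0$ topological recursion, $\d_x\Psi=yM\Psi$, where $M$ is the matrix of quantum multiplication by $u_x$. The coefficient of $y^m$ in $(\sum A_k\d_x^k\Psi)\Psi^{-1}$ is $A_mM^m$. Since $\det M\neq0$, we get $A_m=0$.
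\end{proof}

\subsection{Quantization}

A Poisson operator $K$ makes $\hcA$ a Poisson vertex algebra with $\{u^\alpha{}_\lambda u^\beta\}=K^{\beta\alpha}(\lambda)$. We write $\{a_\lambda b\}=\sum\frac{\lambda^n}{n!}a_{(n)}b$.

\begin{definition}
A \emph{quantization} of a hierarchy $(K,\{H_f\})$ consists of:
\begin{itemize}
\item a structure of an $(\eps,\hbar)$-adic vertex algebra on $\cV=\hcA[[\hbar]]$ with translation operator $\d_x$, such that the normally ordered product and $\hbar^{-1}[\cdot_\lambda\cdot]$ reduce at $\hbar=0$ to the product and the bracket of $\hcA$;
\item pairwise commuting lifts $\hH_f$ of the $H_f$ to the Lie algebra $\cV/\d_x\cV$.
\end{itemize}
\end{definition}

For $K=\eta^{-1}\d_x$ we take the Heisenberg vertex algebra, with $u(x)=\sum p_ae^{-ax}$ and $[p^\alpha_a,p^\beta_b]=\hbar a\eta^{\alpha\beta}\delta_{a+b,0}$. Its local functionals are the sums $\sum_{a_1+\dots+a_n=0}\varphi(a):\!p_{a_1}\cdots p_{a_n}\!:$ with $\varphi$ polynomial. Recall that the DR cycle is polynomial in the $a_i$ (Pixton--Zagier, see \cite[Proposition~1]{OP18}). For any CohFT $c$ the functionals
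\begin{equation}\label{eq:qDR}
\hH_f[c]:=\eta(f(0),p_0)+\sum_{g,n}\frac{\hbar^g}{n!}\sum_{\sum a_i=0}\int_{\oM_{g,n+1}}\DR_g(0,a):\!c_{g,n+1}\big([f/z]_+(\psi_1)\otimes\otimes_ip_{a_i}\big)\!:
\end{equation}
commute \cite{BR16b}. The proof again uses only the gluing axioms. The quantum DR hierarchy is $\{\hH_f[\Lambda(\eps^2/\hbar)c]\}$.

For the trivial CohFT we have $K^\DR=u\d_x+\frac12u_x+\frac{\eps^2}8\d_x^3$. This operator is quantized by the vertex algebra with one generator $w$ and
\begin{equation}\label{eq:Vir}
[w_\lambda w]=\hbar\Big(w\lambda+\frac12w_x+\Big(\frac{\eps^2}8+\frac\hbar{48}\Big)\lambda^3\Big).
\end{equation}
Here $2w/\hbar$ is a Virasoro field of central charge $\mathsf c=1+6\eps^2/\hbar$. We identify this algebra with differential polynomials by means of symmetrized normally ordered products. By \cite{FF96}, for generic $\mathsf c$ there are commuting functionals $I_n=\int(w^n+\dots)dx$ with densities of conformal weight $2n$, $n\ge1$. They are the \emph{quantum KdV Hamiltonians}.

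Recall that
\begin{equation}\label{eq:Hopf}
\text{a local functional conserved by $u_t=uu_x$ has the form $\textstyle\int\varphi(u)dx$}
\end{equation}
(see \cite[Section~2]{Bur15b}). The derivation $\hbar^{-1}\ad I_2$ is the classical flow $w_t=3ww_x$ plus terms that raise the number of derivatives further and are polynomial in $\eps^2,\hbar$. So \eqref{eq:Hopf} determines $I_n$ from $\int w^ndx$ by recursion on the number of derivatives. Consequently $I_n$ is polynomial in $\eps^2,\hbar$, has degree $0$ if $\deg\hbar=-2$, and reduces at $\hbar=0$ to a KdV Hamiltonian.

\section{Quantization of the pencil and almost duality}

Fix a semisimple homogeneous CohFT \eqref{eq:Teleman} and a nonzero pair $(k_1,k_2)\in\mbC^2$. Put
$$
K:=k_1\eta^{-1}\d_x+k_2K^\DR,\qquad E:=k_1e+k_2\ovr,
$$
and let $U$ be the operator of multiplication by $E$.

\begin{theorem}\label{thm:main}
The hierarchy $(K,\{H_f\})$ has a quantization. If $k_2\ne0$, its vertex algebra can be taken to be a completed tensor product of $N$ Virasoro vertex algebras of central charge $1+\frac{6\eps^2}{k_2\hbar}$.
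\end{theorem}

Define operators on $V((z))$ by
$$
\sfl:=k_2\big(z\d_z+\tfrac12+\mu\big)+z^{-1}U,\qquad\sfl_0:=k_2\big(z\d_z+\tfrac12\big)+z^{-1}U,
$$
and operators on $W$ by $\ell f:=[\sfl f]_+$ and $\ell_0f:=[\sfl_0f]_+$. Then $H_f$ generates $D_{\ell f}$ with respect to $K$. The last equation in \eqref{eq:Teleman} gives $\sfl R=R\,\sfl_0$.

Suppose now that $U$ is invertible, which excludes at most $N$ points of the pencil. Let $\omega^\vee$ be the topological field theory on $V$ with metric $\eta^\vee:=\eta(U^{-1}\cdot,\cdot)$ and product $U^{-1}(v\cdot v')$. Its unit is $E$. The operator $\sfl$ is invertible, and we define a continuous automorphism $A$ of $V((z))$ by
$$
A(vz^k):=\sfl^{-k-1}(v/z),\qquad v\in V,\quad k\in\mbZ.
$$
It preserves $W$ and $z^{-1}V[z^{-1}]$, and $Az^{-1}=\sfl A$. Both subspaces are isotropic for the form $\mathrm{Res}\,\eta(f(-z),h(z))dz$, and $\sfl$ is skew-adjoint. Hence this form pulls back under $A$ to the analogous form for $\eta^\vee$. Define $A_0$ in the same way from $\sfl_0$. Then
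$$
\widetilde R:=A^{-1}RA_0
$$
commutes with $z$, so it is an element of Givental's group for $\eta^\vee$. From $\sfl e=k_2\frac{1-\delta}2e+E/z$ we get
$$
\upsilon:=A^{-1}e=\frac{E}{1-k_2\frac{1-\delta}2z}.
$$

\begin{definition}
The \emph{almost dual CohFT} is $c^\vee:=R^\vee.T^\vee.\omega^\vee$, where
$$
R^\vee:=\gamma(k_2z)^2\gamma(-k_2z/2)\,\widetilde R,\qquad T^\vee:=z\big(E-(R^\vee)^{-1}\upsilon\big).
$$
We denote its DR Hamiltonians and flows by $H_f^\vee$ and $D_f^\vee$.
\end{definition}

\begin{theorem}\label{thm:dual}
Suppose that $U$ is invertible.
\begin{enumerate}
\item There is a Miura transformation that takes $K$ to $(\eta^\vee)^{-1}\d_x$ and $H_{Af}$ to $H^\vee_f$ for all $f\in W$.
\item Define $s_1,s_2$ by $s_1+s_2=\eps^2/\hbar$ and $s_1s_2=k_2\eps^2/\hbar$. In the new variables, the functionals
$$
\hH_f\big[\Lambda(s_1)\Lambda(s_2)\Lambda(-k_2)\,c^\vee\big],\qquad f\in W,
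$$
form a quantization of $(K,\{H_{Af}\})$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:reduction}
The coefficients of these functionals are polynomials in $k_1$, $k_2$ and $(\det U)^{-1}$. For $(k_1,k_2)=(1,0)$ we have $c^\vee=c$, and we recover \cite{BR16b}. Multiplying $(k_1,k_2)$ by $b$ replaces $c^\vee_{g,n}$ by $b^{\Deg+1-g-n}c^\vee_{g,n}$. This multiplies both $H^\vee_{vz^a}$ and $A(vz^a)$ by $b^{-a-1}$. Adding a multiple of $e$ to $\ovr$ preserves homogeneity and adds the same multiple of $\eta^{-1}\d_x$ to $K^\DR$. Therefore \emph{from now on we assume that $(k_1,k_2)=(0,1)$}.
\end{remark}

Consider the trivial CohFT with $\ovr=\frac{P^2}4e$. In the basis $\frac P2e$ we have $\eta^\vee=1$, and Mumford's formula gives
$$
c^\vee_{g,n}=(2/P)^{2g-2+n}\Lambda(1)^2\Lambda(-\tfrac12)\exp\Big(-\sum_{k\ge1}\frac{\kappa_k}{k2^k}\Big).
$$
We use $\Lambda(1)\Lambda(-1)=1$ and rescale by $2^{\Deg}$. For $f=(1-\sigma z/2)^{-1}$, the functional of Theorem~\ref{thm:dual} becomes $\frac{\sH_\sigma-P^{\sigma+1}}{(\sigma+1)P^\sigma}$, where
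\begin{gather*}
\sH_\sigma:=P^{\sigma+1}+(\sigma+1)P^\sigma p_0+\sigma(\sigma+1)\sum_{g,n}\frac{\hbar^gP^{\sigma+1-2g-n}}{n!}\sum_{\sum a_i=0}\int_{\oM_{g,n+1}}\frac{\DR_g(0,a)\,\Omega}{1-\sigma\psi_1}:\!p_{a_1}\cdots p_{a_n}\!:,\\
\Omega:=\Lambda(-1)\Lambda(2)\Lambda(2s_1)\Lambda(2s_2)\exp\Big(-\sum_{k\ge1}\frac{\kappa_k}k\Big).
\end{gather*}
The algebra \eqref{eq:Vir} has the free field realization $w=\frac14v^2+\frac{\sqrt{-2}}4\eps v_x$, where $v=P+u$. Through it we regard the $I_n$ as local functionals in the Heisenberg field $u$.

\begin{theorem}\label{thm:KdV}
There is a series $X=\sum_{k\ge1}P^{-k}X_k$, whose coefficients are polynomial local functionals over $\mbC[\eps,\hbar]$, such that
$$
\exp(\hbar^{-1}\ad X)(4^nI_n)=\sH_{2n-1}\qquad\text{for all $n\ge1$}.
$$
\end{theorem}

The next section contains the main tools. Theorems~\ref{thm:main}, \ref{thm:KdV} and~\ref{thm:dual} are then proved in this order.

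\section{Bilinear deformations}\label{sec:bilinear}

\subsection{Definitions}

Let $\cV$ be either $\hcA$ with a Poisson operator of degree $1$, or a vertex algebra quantizing it that is graded with $\deg\hbar=-2$. In the second case all brackets are divided by $\hbar$. Give $\eps$ weight $1$ and $\hbar$ weight $2$, and give each $u^\alpha$, together with its derivatives, weight $1$ or $2$. We assume that the product does not lower the weight and that the bracket lowers it by at most $2$.

Let $\rho_a\in\cV$ be a sequence of elements of degree $0$ whose integrals $H_a$ commute. Suppose that $\rho_a$ has weight at least $w_a\ge1$, and that $w_a\to\infty$. Other choices of densities will always be subject to the same bounds. Put $X_a:=\rho_{a(0)}$. There are unique $j_{ab}$ of degree $0$ without constant term such that
$$
X_b\rho_a=\d_xj_{ab}.
$$
We add an index $*$ with $\rho_*:=1$ and $w_*:=0$. Then $X_*=0$ and $j_{*a}=j_{a*}=0$.

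Let $\ft$ be the space of formal linear combinations of symbols $t_x$ and $t_a$, with $t_*:=0$. Define derivations $D_t$ and $\cV$-valued forms $\theta_a$ on $\ft$ by
$$
D_{t_x}:=\d_x,\qquad D_{t_b}:=X_b,\qquad\theta_a(t_x):=\rho_a,\qquad\theta_a(t_b):=j_{ab}.
$$
These forms are closed, that is, $D_t\theta_a(t')=D_{t'}\theta_a(t)$. Indeed, $X_cj_{ab}-X_bj_{ac}$ is killed by $\d_x$ and has degree $1$, so it vanishes.

Let $B^{ab}$ be a skew-symmetric matrix of polynomials in $s$ such that $B^{ab}=0$ unless $w_a+w_b\ge3$. A \emph{bilinear deformation} is a family $\rho_c(s)$ as above, polynomial in $s$ in each weight, such that
\begin{equation}\label{eq:bilinear}
\dot H_c=\frac12B^{ab}\int(\rho_aj_{bc}-j_{ac}\rho_b)dx.
\end{equation}
In the quantum case the products are normally ordered.

In the classical case we also need reciprocal transformations. Extend $D$ and the $\theta_a$ linearly to $\hcA\widehat\otimes\ft$. A tensor $C=C^{ab}t_a\otimes\theta_b$ with complex coefficients is a topologically nilpotent endomorphism of this module. We put
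$$
D^C_t:=D_{(1-C)^{-1}t},\qquad\theta^C_a(t):=\theta_a\big((1-C)^{-1}t\big).
$$
If $C$ depends on $s$, then
\begin{equation}\label{eq:reciprocal}
\dot D^C_t=\dot C^{ab}\theta^C_b(t)D^C_{t_a},\qquad\dot\theta^C_c(t)=\dot C^{ab}\theta^C_b(t)\theta^C_c(t_a).
\end{equation}
An \emph{automorphism} will mean a continuous $\mbC[[\eps]]$-linear algebra automorphism of $\hcA$ that preserves the degree. Those commuting with $\d_x$ are Miura transformations.

\subsection{Technical results}

\begin{proposition}\label{prop:existence}
For any initial family $\rho_c(0)$ and any $B$, a bilinear deformation exists.
\end{proposition}
\begin{proof}
Fix a linear map $\d_x^{-1}$, homogeneous for the weight and the degree, that is left inverse to $\d_x$ on elements without constant term and takes values in such elements. Put $j_{ab}:=\d_x^{-1}X_b\rho_a$, which makes sense without commutativity, and consider the equations
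$$
\dot\rho_c=\tfrac12B^{ab}(\rho_aj_{bc}-j_{ac}\rho_b).
$$
The right-hand side has weight at least $w_c+1$. Changing all $\rho_a$ in weights $\ge w_a+k$ changes it in weights $\ge w_c+k+1$. So iteration gives a solution that is polynomial in $s$ in each weight.

Suppose that the $H_c$ commute modulo $s^n$. Then the $\theta_a$ are closed modulo $s^n$. All $D_t$ are derivations of the normally ordered product, so the $2$-form $\frac12B^{ab}\theta_a\wedge\theta_b$ is closed as well. Its value on $(t_x,t_c)$ is $\dot\rho_c$. Evaluating its differential on $(t_x,t_c,t_d)$ and integrating, we obtain $X_c\dot H_d=X_d\dot H_c$ modulo $s^n$. Thus the $H_c$ commute modulo $s^{n+1}$.
\end{proof}

In the classical case let $G_{bc}$ be the constant term of $\rho_{b(1)}\rho_c$. It is symmetric, it vanishes unless $w_b=w_c=1$, and it is constant along a bilinear deformation.

\begin{proposition}\label{prop:classical}
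Consider a classical bilinear deformation and any choice of densities at $s=0$, with associated forms $\theta_c$. Define linear combinations $\vartheta_c(s)$ of these forms, and a tensor $C(s)$, by
$$
\dot\vartheta_c=-B^{ab}G_{bc}\vartheta_a,\quad\vartheta_c(0)=\theta_c,\qquad\dot C=B^{ab}t_a\otimes\vartheta_b,\quad C(0)=0.
$$
Then, for suitable densities of the $H_c(s)$, there is an automorphism that takes the derivations $D_t$ and the forms $\theta_c$ of the deformed family to $D_t^C$ and $\vartheta_c^C$.
\end{proposition}
\begin{proof}
The derivation $Z:=B^{ab}\sum_{n\ge1}\frac{\d_x^{n-1}\rho_a}{n!}\rho_{b(n)}$ has degree $0$ and raises the weight. We use the rules
$$
(fh)_{(0)}=\sum_{n\ge0}\Big(\frac{\d_x^nf}{n!}h_{(n)}+\frac{\d_x^nh}{n!}f_{(n)}\Big),\quad[\d_x,f_{(n)}]=(\d_xf)_{(n)}=-nf_{(n-1)},\quad[X_c,f_{(n)}]=(X_cf)_{(n)}.
$$
They give $[\d_x,Z]=B^{ab}\rho_bX_a$ and $B^{ab}(\rho_aj_{bc})_{(0)}=B^{ab}j_{bc}X_a+[Z,X_c]$. In other words,
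\begin{equation}\label{eq:Ddot}
\dot D_t=B^{ab}\theta_b(t)X_a+[Z,D_t],\qquad t\in\ft.
\end{equation}
Skew-symmetry of the bracket gives $\sum_{n\ge1}\frac{(-\d_x)^{n-1}}{n!}(\rho_{b(n)}\rho_c)=j_{bc}+j_{cb}+G_{bc}$. Hence, integrating $Z\rho_c$ by parts and using \eqref{eq:bilinear}, we get
\begin{equation}\label{eq:rhodot}
\dot\rho_c=Z\rho_c+B^{ab}\rho_bj_{ca}-B^{ab}G_{bc}\rho_a+\d_xN_c
\end{equation}
for some $N_c$ of weight at least $w_c$.

Now replace $\rho_c$, $j_{cd}$ and $Z$ by $\rho_c+\d_xF_c$, $j_{cd}+X_dF_c$ and $Z+B^{ab}F_bX_a$, where $F_*=0$. This preserves \eqref{eq:Ddot} and adds
$$
\dot F_c-ZF_c-B^{ab}F_b(j_{ca}+X_aF_c)+B^{ab}G_{bc}F_a
$$
to $N_c$. By iteration in the weight we can achieve $N_c=0$, with any prescribed $F_c(0)$. Differentiating $X_d\rho_c=\d_xj_{cd}$ and using $X_dj_{ca}=X_aj_{cd}$, we then find
$$
\dot j_{cd}=Zj_{cd}+B^{ab}j_{bd}j_{ca}-B^{ab}G_{bc}j_{ad}.
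$$
The flow of $Z$ is a family of automorphisms, and conjugation by it removes the terms with $Z$ from this equation, from \eqref{eq:Ddot} and from \eqref{eq:rhodot}. By \eqref{eq:reciprocal}, the resulting equations are also satisfied by $D_t^C$ and $\vartheta_c^C$. They determine the Taylor expansion in $s$ from the initial values.
\end{proof}

\subsection{Relation with Givental's action}

Consider a DR hierarchy in which $\d_x=D_\chi$ for some $\chi\in W$, and give all $u^\alpha$ weight $1$. By a dimension count, the density of $H_{vz^a}$ has weight at least $a+1$. For any choice of densities $\rho_f$ with this property, let $\theta_f(h)$ be the current of $\rho_f$ under $D_h$. A tensor $S\in W\widehat\otimes W$ defines a reciprocal transformation, if we read its first factor as a flow and its second factor as a form.

\begin{proposition}\label{prop:Givental}
Let $S:=S_R$ and $\chi':=\chi-T/z$. There is an automorphism that takes the operator $\d_x$, the flow $D_f$ and a density of $H_f$ of the DR hierarchy of $R.T.c$ to
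$$
D^S_{\chi'},\qquad D^S_{R^{-1}f},\qquad\theta^S_{R^{-1}f}(\chi'),
$$
respectively, where the latter are constructed from the DR hierarchy of $c$.
\end{proposition}
\begin{proof}
Along the path $(sT).c$ we have $\dot H_{zh}=\int g_{T;h}dx$. By \eqref{eq:current} this is a bilinear deformation with $B=*\otimes T-T\otimes*$. Proposition~\ref{prop:classical} shows that it replaces $\d_x$ by $D_{\chi'}$ and changes nothing else. So we may assume that $T=0$.

Write $R=e^r$ and $r=\sum r_lz^l$, so that $r_l^{\alpha\beta}=(-1)^{l+1}r_l^{\beta\alpha}$. Put $R_s:=e^{sr}$. The derivative of $R_s.c$ is the sum of the insertions of $-r(\psi)$ at the legs and of the boundary divisors with the edge term
$$
\frac{r(z)-r(-w)}{z+w}=\sum_{a,b\ge0}(-1)^br_{a+b+1}z^aw^b.
$$
The class $\lambda_g\DR_g$ vanishes on the nonseparating divisor and restricts to the product of the same classes on the separating ones. Therefore
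$$
\dot H_{zh}=-H_{zrh}+\sum_{a,b\ge0}(-1)^br_{a+b}^{\alpha\beta}\int\rho_{e_\alpha z^a}\,g_{e_\beta z^b;h}\,dx,
$$
where $\rho_f$ is the density in \eqref{eq:current}. The first term comes from the leg carrying $h$, the terms with $a=0$ from the other legs, and those with $a\ge1$ from the divisors.

We remove the first term by relabelling, that is, by following the Hamiltonians $H_v$, $v\in V$, and $H_{zR_sh}$. This gives a bilinear deformation. In the original labels it has $B^{(\alpha,a),(\beta,b)}=(-1)^br^{\alpha\beta}_{a+b}$ and $G(f,h)=\eta(f(0),h(0))$. In these labels Proposition~\ref{prop:classical} gives $\vartheta_{zh}=\theta_{zR_s^{-1}h}$ and $\dot\vartheta_v=-\vartheta_{rv}$. Hence $\vartheta_f=\theta_{R_s^{-1}f}$ for all $f$. Since $H_{e_\alpha z^{a+1}}$ generates $D_{e_\alpha z^a}$, we get
$$
\dot C=R_s^{-1}(z)\,\frac{r(z)-r(-w)}{z+w}\,R_s^{-1}(w)^*=\dot S_{R_s},
$$
and so $C(1)=S$.
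\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $\epsilon_i$ be the idempotents of $V$, with $\eta(\epsilon_i,\epsilon_i)=\Delta_i^{-1}$ and $\ovr=\sum\zeta_i\epsilon_i$. The DR hierarchy of $\omega$ is a product of $N$ KdV hierarchies. Equip it with the operator
$$
K_0:=\bigoplus_i\Delta_i\Big((\zeta_i+u^i)\d_x+\frac12u^i_x+\frac{\Delta_i\eps^2}8\d_x^3\Big),
$$
for which $H_f$ generates $D_{\ell_0f}$. It is quantized by $N$ copies of \eqref{eq:Vir} with $w=\zeta_i+u^i$ and parameters $\Delta_i\eps^2$, $\Delta_i\hbar$. We lift each $H_{\epsilon_iz^a}$ to the corresponding linear combination of the $I_n$, omitting the constant term.

Give $u^i$ weight $1$ if $\zeta_i\ne0$, and weight $2$ if $\zeta_i=0$. Then the assumptions of Section~\ref{sec:bilinear} on $\cV$ hold. If $\zeta_i=0$, the lift of $H_{\epsilon_iz^a}$ has weight $2a+2$. If $\zeta_i\ne0$, it has weight at least $a+1$. Indeed, it is killed by the flow of $I_2$ minus $3\zeta_i\d_x$. This derivation raises the weight, and its leading part $u_t=3uu_x$ raises it by exactly one. So the bound follows from \eqref{eq:Hopf} by induction on the number of derivatives.

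We have $G(f,h)=\eta(Uf(0),h(0))$. Let $W'$ be the radical of $G$, and let $W_0:=\ker\ell_0$. Looking at each $\epsilon_i$ separately, we see that $W=W_0\oplus W'$ and that $\ell_0\colon W'\to W$ is bijective. We label the Hamiltonians by a basis of $W_0$, with $w_a=1$, and by the monomials in $W'$, which have $w_a\ge2$. Let $m\in W'$ be defined by $\ell_0m=R^{-1}e-e$. It involves only monomials with $w_a\ge3$.

Put $S:=S_R$. We write tensors as matrices, so that $SGf=S(z,0)Uf(0)$.

\begin{lemma}\label{lem:homogeneity}
We have $R^{-1}\ell R=\ell_0+SG$ and $\ell_0S+S\ell_0^t+SGS=0$.
\end{lemma}
\begin{proof}
The first identity follows from $[\sfl Rf]_+=[R\,\sfl_0f]_+=R\ell_0f+z^{-1}(R-1)Uf(0)$. For the second, put $L:=R^{-1}(z)$ and $L':=R^{-1}(w)^*$. From $\sfl_0R^{-1}=R^{-1}\sfl$ and $\mu^*=-\mu$ we get
$$
(\sfl_0\otimes1+1\otimes\sfl_0)S=\frac{U-LUL'}{zw}.
$$
To pass from $\sfl_0$ to $\ell_0$ we subtract $\frac{U(1-L')+(1-L)U}{zw}$. The result is $-\frac{(1-L)U(1-L')}{zw}=-SGS$.
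\end{proof}

Write $S=\ell_0(M_0+M_1)$ with $M_0\in W'\widehat\otimes W_0$ and $M_1\in W'\widehat\otimes W'$. Since $S$ is symmetric, the second identity of the lemma says that
$$
M_1+M_1^t+M_0GM_0^t=0.
$$
Define
$$
B:=M_0-M_0^t+\tfrac12(M_1-M_1^t)+m\otimes*-*\otimes m.
$$
This skew-symmetric matrix is supported on $w_a+w_b\ge3$. So Proposition~\ref{prop:existence} gives commuting quantum Hamiltonians $\hH_f(1)$ in the same vertex algebra.

Let us apply Proposition~\ref{prop:classical} to their classical limits, starting from the standard KdV densities. We have $GBG=0$ and $BGB=-M_0GM_0^t$. Hence
$$
\vartheta_f(1)=\theta_{(1-BG)f},\qquad C(1)=B+\tfrac12BGB=M_0+M_1-M_0^t+m\otimes*-*\otimes m.
$$
The first factor of $C(1)$ enters only through the flow that it generates. So $M_0+M_1$ acts as $S$, the terms $M_0^t$ and $*\otimes m$ act trivially, and $m\otimes*$ replaces $\d_x=D_e$ by $D_{R^{-1}e}$. Thus an automorphism takes $\d_x$, the $K_0$-flow of $H_f(1)$ and a density of $H_f(1)$ to
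$$
D^S_{R^{-1}e},\qquad D^S_{\ell_0f},\qquad\theta^S_{(1-BG)f}(R^{-1}e).
$$
Compare this with Proposition~\ref{prop:Givental} for $c=R.T.\omega$, where $\chi'=R^{-1}e$. We obtain an automorphism commuting with $\d_x$, that is, a Miura transformation. It takes $H_f(1)$ to the DR Hamiltonian $H_{R(1-BG)f}$ of $c$, and the flow of $H_f(1)$ to $D_{R\ell_0f}$.

By Lemma~\ref{lem:homogeneity} we have $R^{-1}\ell R=\ell_0(1+BG)$, and $1+BG$ is the inverse of $1-BG$. Hence, with respect to the image of $K_0$, each DR Hamiltonian $H_h$ generates $D_{\ell h}$. By Theorem~\ref{thm:BR} and Lemma~\ref{lem:unique}, this image is $K^\DR$. The theorem is proved. \qed

\section{Proof of Theorem~\ref{thm:KdV}}

If $\hbar\ne0$, rescaling $u$, $P$ and $\eps$ reduces us to $\hbar=1$. We assume this in the first two subsections.

\subsection{Hodge integrals}

\begin{proposition}\label{prop:vacuum}
The constant terms of $\sH_3$ and $16I_2$ are both equal to $P^4-\frac12P^2+\frac{25+2\mathsf c}{720}$.
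\end{proposition}

Put $h:=1/P$. Since $\DR_g(0)=(-1)^g\lambda_g$, the constant term of $\sH_\sigma$ is $P^{\sigma+1}J(\sigma)$, where
$$
J(\sigma):=1+\sigma(\sigma+1)\sum_{g\ge1}(-h^2)^g\int_{\oM_{g,1}}\frac{\lambda_g\Omega}{1-\sigma\psi_1}.
$$
Its coefficients are polynomial in $\mathsf c$, so we may assume that $s_1=-\alpha$ and $s_2=\frac\alpha{\alpha+1}$ with $\alpha>0$. In this subsection $R$ and $T$ are given by
$$
R=\gamma(-z)\gamma(2z)\gamma(-2\alpha z)\gamma\Big(\frac{2\alpha z}{\alpha+1}\Big),\qquad R\,(T-z)=\frac1{\sigma+1},\qquad\sigma=-\frac1z.
$$
By Mumford's formula, $\Omega=R.T.1$. Define $b_g$ by $\sum b_gt^{2g}=\frac{t/2}{\sin(t/2)}$, and let
$$
\cS[F]:=\int_0^\infty F(y)dy-\sum_{g\ge1}(-h^2)^gb_gF^{(2g-1)}(0)
$$
be the Euler--Maclaurin expansion of $h\sum_{j\ge0}F(h(j+\frac12))$. Below the integral is understood as a formal Laplace expansion at $y=0$.

\begin{lemma}\label{lem:trees}
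Let $\phi\in y+(y,h)^2\subset\mbC[[y,h]]$. If $[-R\,\cS[e^{-\phi/z}]]_+=\frac1{\sigma+1}$, then $-R\,\cS[e^{-\phi/z}]=\frac{J(\sigma)}{\sigma+1}$.
\end{lemma}
\begin{proof}
Let $\mathcal F_0(t_0,t_1,\dots)$ be the genus $0$ potential of a point. By the $\lambda_g$ formula \cite{FP03}, the generating series of the integrals of psi-classes against $(-h^2)^g\lambda_g$ is $\mathcal F=\sum_g(-h^2)^gb_g\d_{t_0}^{2g}\mathcal F_0$.

Define $t_a\in\mbC[[h]]$ by $y=\phi-\sum t_a\phi^a/a!$, and put $t(z):=\sum t_az^a$. Then $\d_{t_0}\d_{t_a}\mathcal F_0$, evaluated at $t_0+y$, equals $\frac{\phi(y)^{a+1}}{(a+1)!}$. Also, $\phi(-t_0)=0$, and $\d_{t_a}\mathcal F_0$ vanishes at $t_0=0$. Splitting the integral at $y=-t_0$, we obtain
$$
-\cS[e^{-\phi/z}]=-z+t(z)+\varpi,\qquad\varpi:=\sum_a\d_{t_a}\mathcal F\cdot(-z)^{-a-1}.
$$
By \eqref{eq:graph}, the hypothesis means that $t=T+S_R\varpi$. This equation has a unique solution in $(z,h)^2$, because the second derivatives of $\mathcal F$ are $O(h^2)$ there. The solution is the sum over rooted trees with vertices $\mathcal F$, edges $S_R$ and leaves $T$. As $\lambda_g$ kills graphs with loops, the graph sum for $R.T.1$ shows that the polar part of $R\varpi$ is $\sum_{a,g}\sigma^{a+1}(-h^2)^g\int_{\oM_{g,1}}\lambda_g\Omega\psi_1^a$.
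\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vacuum}]
We construct $\phi$ from the operator $-\d_x^2+\mathsf V$ on $x>0$, where
$$
\mathsf V=\varkappa^2\Big(\frac{x^{2\alpha}}\alpha+\frac1{x^2}\Big)-\frac1{4x^2},\qquad\varkappa^2=\frac{2(\alpha+1)}{h^2}.
$$
The diagonal of its formal heat kernel is $(4\pi t)^{-1/2}e^{-t\mathsf V}\sum_nt^nq_n$, where $q_0=1$ and $q_n$ is a polynomial in $t\mathsf V',t\mathsf V'',\dots$ with $2n$ derivatives in total. Put $\mathsf X:=t\varkappa^2x^{2\alpha}/\alpha$ and $\mathsf Y:=t\varkappa^2/x^2$. The diagonal then takes the form
$$
(4\pi t)^{-1/2}e^{-\mathsf X-\mathsf Y}\Phi,\qquad\Phi\in1+h^2\mathsf Y\,\mbC[\mathsf X,\mathsf Y][[h^2]].
$$
Let $\Theta$ be its integral over $x>0$, taken termwise in $h$. We regard $\Theta$ as a function of $\tau:=t\mathsf V_0$, where $\mathsf V_0:=\varkappa^2\frac{\alpha+1}\alpha$. We compute the expansion as $s\to+\infty$ of
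$$
\mathcal Z(s):=\frac h{\Gamma(s)}\int_0^\infty\tau^{s-1}\Theta\,d\tau,\qquad s=\frac{\alpha+1}{2\alpha z},
$$
in two ways.

First, put $x=1+\nu\xi$, where $\nu^2=\frac h{2(\alpha+1)}$. Then $\nu^2(-\d_x^2+\mathsf V-\mathsf V_0)=-\d_\xi^2+\xi^2+\sum_{k\ge1}\nu^k\mathsf W_k(\xi)$, where $\mathsf W_k$ is a polynomial of degree at most $k+2$ and of the parity of $k$. Conjugation in the Weyl algebra over $\mbC[[\nu]]$ brings this operator to a series in $-\d_\xi^2+\xi^2$, its Birkhoff normal form. So the formal eigenvalues of $-\d_x^2+\mathsf V$ are $\mathsf V_0(1+\mathsf e(y))$ at $y=h(j+\frac12)$, where $\mathsf e\in\frac{2\alpha}{\alpha+1}y+(y,h)^2$.

In each order in $\nu$, the heat kernel of the rescaled operator is Mehler's kernel times a polynomial. Its trace is therefore both a Gaussian integral and a sum over the eigenvalues. Expand this identity for small $t/\nu^2$. The integral gives the Laplace expansion of $e^\tau\Theta$ at $x=1$, and the sum gives an Euler--Maclaurin series. Both lie in $(h\tau)^{-1}\mbC[[h\tau,\tau^{-1}]]$, so the order of the two expansions does not matter. Thus $h\Theta\sim\cS[e^{-\tau(1+\mathsf e)}]$ as $\tau\to\infty$, in each order in $h$. Applying the Mellin transform termwise, we get
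$$
\mathcal Z(s)\sim\cS[(1+\mathsf e)^{-s}]=\cS[e^{-\phi/z}],\qquad\phi:=\frac{\alpha+1}{2\alpha}\log(1+\mathsf e)\in y+(y,h)^2.
$$

Second, use $\mathsf X$ and $\mathsf Y$ as integration variables. Put $a:=-\frac\sigma{2\alpha}$ and $b:=-\frac{\sigma+1}2$. Let $\cI(\sigma)$ be obtained from $\Phi$ by the substitution $\mathsf X^i\mathsf Y^j\mapsto(a)_i(b)_j$ of rising factorials. Then
$$
\mathcal Z(s)=\mathrm{const}\cdot(\alpha+1)^a\Big(\frac{\alpha+1}\alpha\Big)^b\frac{\Gamma(a)\Gamma(b)}{\Gamma(s)}\,\cI(\sigma)\sim-\frac{R^{-1}\,\cI(\sigma)}{\sigma+1}.
$$
Here we used the Stirling and duplication formulas. The constant is independent of $h$, and it is fixed by $\cS[e^{-\phi/z}]|_{h=0}=z+O(z^2)$.

The coefficients of $\cI-1$ are polynomials in $\sigma$ divisible by $\sigma+1$. We claim that $\cI(0)=1$. At $\sigma=0$ we have $a=0$, so only $\Phi|_{\mathsf X=0}$ contributes, and this is the series of the potential $(\varkappa^2-\frac14)x^{-2}$. Note that
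\begin{equation}\label{eq:coef}
\Phi|_{\mathsf Y^j\mapsto(-n)_j}=(-1)^nn!\,\Coef_{\mathsf Y^n}(e^{-\mathsf Y}\Phi),\qquad n\ge0.
\end{equation}
By Hankel's expansion of the Bessel function, at $\mathsf X=0$ the right-hand side is $\prod_{k=1}^n\big(1-(k-\frac12)^2\varkappa^{-2}\big)$. Its logarithm is $-\sum_{m\ge1}\frac{B_{2m+1}(n+1/2)}{m(2m+1)}\varkappa^{-2m}$. The coefficients are polynomials in $n$ that vanish at $n=\frac12$, which proves the claim.

Lemma~\ref{lem:trees} now applies and gives $J=\cI$. The series $e^{-\mathsf Y}\Phi$ is a power series in $t/x^2$ with coefficients polynomial in $\mathsf X$ and $\varkappa^2$. Hence, by \eqref{eq:coef} with $n=2$, the series $P^4J(3)$ is a polynomial in $P$. So the genera $g\ge3$ do not contribute to it.

In genus $2$ we use $\Omega_{2,1}=(1-\psi_1)\pi^*\Omega_{2,0}$, $\int_{\oM_2}\lambda_2\kappa_1=\frac7{5760}$ and $\int_{\oM_2}\lambda_2\lambda_1=\frac1{5760}$. Together with $\int_{\oM_{1,1}}\lambda_1=\frac1{24}$, this gives the stated value for $\sH_3$. The constant term of $16I_2$ is its eigenvalue on a highest weight vector of weight $\Delta=\frac{P^2}2+\frac{\mathsf c-1}{24}$. By \cite{BLZ96} it is $4\big(\Delta^2-\frac{\mathsf c+2}{12}\Delta+\frac{\mathsf c(5\mathsf c+22)}{2880}\big)$, which is the same polynomial.
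\end{proof}

\subsection{Fermions}

Let $\fg$ be the Lie algebra of polynomial local functionals in $u$, constants included, and let $\d_u:=\d/\d p_0$. The algebra $\fg$ acts faithfully on the fermionic Fock space, whose basis is indexed by Maya diagrams $\mathsf m\subset\mbZ+\frac12$. The element $p_0$ acts as the charge. Define diagonal operators $Q_k$ by
$$
\mathsf F_{\mathsf m}(\zeta):=\sum_{x\in\mathsf m}e^{\zeta x}=\frac1\zeta+\sum_{k\ge0}Q_k(\mathsf m)\frac{\zeta^k}{k!}.
$$
Then $Q_k/k!$ is the Hamiltonian \eqref{eq:qDR} of the trivial CohFT with $f=z^k$ \cite{BR16b,Dub16}. It equals $\int\frac{u^{k+1}}{(k+1)!}dx$ plus terms of degrees $k-1,k-3,\dots$ in $u$. The elements $1,Q_0,Q_1$ are central in $\fg$.

For $f\in\fg$ put $\langle f\rangle:=\mathrm{tr}(q^{Q_1}f)/\mathrm{tr}(q^{Q_1})$, with the traces taken in charge $0$. For even $k\ge2$, let $\cE_k:=-\frac{B_k}{2k}+\sum_{n\ge1}\frac{n^{k-1}q^n}{1-q^n}$ be the Eisenstein series.

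\begin{lemma}\label{lem:rigidity}
\begin{enumerate}
\item The centralizer of $Q_2$ in $\fg$ is spanned by $1$ and the $Q_k$. Its intersection with $\ker\d_u$ is $\mbC$.
\item Suppose that $\d_uf=0$ and $[Q_3,f]\in[Q_2,\fg]$. Then $\langle f\rangle$ is a linear combination of $1,\cE_4,\cE_6,\dots$. If $\langle f\rangle=0$, then $f\in[Q_2,\ker\d_u]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the boson--fermion correspondence, $\fg=\bigcup\fg_n$, where $\fg_n$ is spanned by the operators
$$
\sum_{\sum x_i=\sum y_i}\varphi(x;y):\!\psi_{x_1}\cdots\psi_{x_k}\psi^*_{y_k}\cdots\psi^*_{y_1}\!:,\qquad k\le n,
$$
with $\varphi$ a polynomial that is skew-symmetric in the $x_i$ and in the $y_i$. The kernel with $k=n$ can be read off from the matrix elements between $n$-particle states. Dividing it by the two Vandermonde determinants, we identify $\fg_n/\fg_{n-1}$ with
$$
\mathcal R_n:=\mbC[x,y]^{S_n\times S_n}/(d_1),\qquad d_k:=\sum x_i^k-\sum y_i^k.
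$$
This is a polynomial ring in $d_2,\dots,d_n$ and the first $n$ power sums of the $x_i$. The operator $\ad Q_k$ acts on it as multiplication by $d_k$. The operator $e^{\d_u}$ is conjugation by the shift of Maya diagrams, so $\d_u$ preserves $\fg_n$ and acts on $\mathcal R_n$ as $\sum(\d_{x_i}+\d_{y_i})$. Part~1 follows. We also see that $\d_u$ is surjective on $\fg_n$ for $n\ge1$. Hence, for $n\ge2$, every translation invariant element of $\mathcal R_n$ lifts to $\ker\d_u$.

Let $f\in\fg_n$ be as in Part~2, with $n\ge3$. Since $d_2$ and $d_3$ are coprime, the symbol of $f$ is divisible by $d_2$. The quotient is translation invariant, because $d_2$ is. Subtracting an element of $[Q_2,\ker\d_u]$, we lower $n$ without changing the hypotheses or $\langle f\rangle$. So we may assume that $f\in\fg_2$.

The diagonal matrix element of $f$ at $\mathsf m$ is a shift invariant polynomial of degree at most $2$ in the $Q_k(\mathsf m)$. Its quadratic part is given by $\varphi(x_1,x_2;x_1,x_2)$, which is an even polynomial in $x_1-x_2$ without constant term. A shift invariant polynomial of degree at most $1$ is constant. Thus the diagonal element has the form
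$$
c_0+\sum_{k\ge1}c_k\Coef_{\zeta^{2k}}\big(\mathsf F_{\mathsf m}(\zeta)\mathsf F_{\mathsf m}(-\zeta)\big).
$$
By the Bloch--Okounkov two-point formula \cite{BO00}, the average of the $k$-th coefficient is $-\frac2{(2k)!}\cE_{2k+2}$. This proves the first assertion. If $\langle f\rangle=0$, then all $c_k$ vanish. So the symbol of $f$ vanishes for $x=y$, which means that it is divisible by $d_2$. After one more subtraction $f$ lies in $\fg_1$ and has zero diagonal, so $f=0$.
\end{proof}

\subsection{Construction of the conjugation}

Let $\fh$ be the Lie algebra of those $F\in\fg[\eps,\hbar]((h))$, $h=1/P$, for which $\d_PF=\d_uF$. The leading coefficient of an element of $\fh$ lies in $\ker\d_u$. Conversely, fix a right inverse of $\d_u$ that is homogeneous in $u$ and in the number of derivatives. With its help, any $h^kY$ with $\d_uY=0$ extends to an element of $\fh$ with this leading term.

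Clearly $I_n\in\fh$. We also have $\sH_{2n-1}\in\fh$, because $\Omega_{g,n+2}=(1-\psi_{n+2})\pi^*\Omega_{g,n+1}$ implies
$$
\pi_*\frac{\Omega_{g,n+2}}{1-\sigma\psi_1}=(\sigma+1-2g-n)\frac{\Omega_{g,n+1}}{1-\sigma\psi_1}.
$$
At $\hbar=1$ we will use the following fact:
\begin{equation}\label{eq:modular}
\text{the coefficients of $P^{2n-j}$ in $\langle I_n\rangle$ and in $\langle\sH_{2n-1}\rangle$ are quasimodular of weight $j$.}
\end{equation}
For $I_n$ this is Wick's theorem, since the contraction of $\d_x^iv$ with $\d_x^jv$ has weight $i+j+2$. For $\sH_\sigma$, Wick's theorem and the degeneration formula \cite[Section~1]{OP18} show that the coefficient of $P^{\sigma+1-2g}$, $g\ge1$, is $\sigma(\sigma+1)\int_{\oM_{g,1}}\frac{\mathcal C_g(\mathsf p)\,\Omega}{1-\sigma\psi_1}$. Here $\mathcal C_g(\mathsf p)$ is the Gromov--Witten class of an elliptic curve with one point insertion, and it has weight $2g$ by \cite[Corollary~1]{OP18}. The coefficients with odd $j$ vanish. Conjugation does not change $\langle\cdot\rangle$.

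Both $\sH_3$ and $16I_2$ are equal to $\int:\!(v^4-\frac\hbar2v^2)\!:dx+O(h^0)$. Suppose that we have found a conjugate $F$ of $16I_2$, under the exponential of an element of $\fh$ of order $O(h)$, such that
$$
F=\sH_3+h^kf+O(h^{k+1}),\qquad k\ge0.
$$
Then $\d_uf=0$. We claim that $f\in[Q_2,\ker\d_u]$ at $\hbar=1$, for any value of $\eps$.

Modulo the centre, $\frac h{12}F$ and $\frac h{12}\sH_3$ are both $Q_2+O(h)$. Also modulo the centre, $64I_3-80P^2I_2=10P^2\int(u^4+\mathrm{const}\cdot u_x^2)dx+O(P)$. The leading coefficient commutes with $Q_2$, so it is $40Q_3$ modulo the centre, by Lemma~\ref{lem:rigidity}. Hence $F$ commutes with some $F'=Q_3+O(h)$.

On the other hand, $\sH_3$ commutes with an element $Q_l+O(h)$ for each $l$, namely with a rescaled Hamiltonian $\hH_{z^l}$ of the same quantum DR hierarchy. Let $F''=Q_3+O(h)$ commute with $\sH_3$, and write $F'-F''=h^jf'+O(h^{j+1})$. If $j\le k$, then $[F,F']=0$ gives $[Q_2,f']=0$. In this case Part~1 of Lemma~\ref{lem:rigidity} allows us to change $F''$ so as to increase $j$. For $j=k+1$ the same equation gives $[Q_3,f]=12[Q_2,f']$.

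So Part~2 of the lemma applies. By \eqref{eq:modular}, the series $\langle f\rangle$ has weight $k+4$. Hence it is zero if $k$ is odd, and a multiple of $\cE_{k+4}$ if $k$ is even. Its value at $q=0$ vanishes by Proposition~\ref{prop:vacuum}. Therefore $\langle f\rangle=0$, and the claim follows.

Now let $\eps$ and $\hbar$ vary. The map $Y\mapsto\hbar^{-1}[4\int u^3dx,Y]$ on $\ker\d_u/\mbC$ is polynomial in $\hbar$. It is injective for $\hbar\ne0$ by Lemma~\ref{lem:rigidity}, and for $\hbar=0$ by \eqref{eq:Hopf}. Its image contains $f$ whenever $\hbar\ne0$. For a Zariski dense set of pairs $(\eps,\hbar)$ the preimages lie in one finite-dimensional subspace, and on this subspace the map is an injective morphism of vector bundles. So $f$ has a preimage $Y$ that is polynomial in $\eps$ and $\hbar$. Extend $h^{k+1}Y$ to an element of $\fh$. Conjugation by its exponential removes the term $h^kf$ from $F$. In the limit we obtain $X\in\fh$ with $\exp(\hbar^{-1}\ad X)(16I_2)=\sH_3$.

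Finally, the difference $\exp(\hbar^{-1}\ad X)(4^nI_n)-\sH_{2n-1}$ lies in $\fh$ and commutes with $\sH_3$. Suppose that at $\hbar=1$ it has a nonzero leading term $P^{2n-j}f$. Then $j\ge1$, and $f$ is a constant by Lemma~\ref{lem:rigidity}. But $f=\langle f\rangle$ has weight $j$ by \eqref{eq:modular}, which is a contradiction. The theorem is proved. \qed

\section{Proof of Theorem~\ref{thm:dual}}

Consider first the trivial CohFT with $\ovr=\frac{P^2}4e$, and set $\hbar=0$ in Theorem~\ref{thm:KdV}. The classical Hamiltonians have degree $0$. They are also homogeneous for the grading in which $P$, $u$ and $\d_x$ have degree $1$ and $\eps$ has degree $0$. Each step in the construction of $X$ respects both gradings. So $X|_{\hbar=0}$ has degree $-1$, we can give $P$ any nonzero value in it, and its flow is a Miura transformation preserving the operator $\d_x$. Composing with the free field realization, we get a Miura transformation that takes $K$ to $\d_x$ and $4^nI_n$ to $\sH_{2n-1}$.

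Up to a constant, the classical $I_n$ is $H_h$, where $h$ is an eigenvector of $\ell$ with eigenvalue $n-\frac12$. This eigenspace is one-dimensional, and it contains $Af_n$, where $f_n:=(1-(n-\frac12)z)^{-1}$. Hence $H_{Af_n}$ goes to a multiple of $H^\vee_{f_n}$. Comparing the linear terms, we see that the multiple is $1$. The $f_n$ span a dense subspace of $\mbC[[z]]$, so Part~1 holds for the trivial CohFT.

Multiplying $c_{g,n}$ by $\Delta^{g-1}$ and $\eta$ by $\Delta^{-1}$ rescales $\eps$, the Hamiltonians and the brackets in the same way on both sides. Taking direct sums, we get Part~1 for the CohFT $\omega$ with the vector $\ovr$ and $\mu=0$. Let $c_0^\vee$ be the almost dual of $\omega$. We identify the DR hierarchies of $\omega$ and $c_0^\vee$, and we use the same densities for both. For these two hierarchies we then have
$$
D^\vee_f=D_{A_0f},\qquad\theta^\vee_f=\theta_{A_0f},\qquad\d_x=D^\vee_{\upsilon_0},\quad\text{where }\upsilon_0:=A_0^{-1}e.
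$$

Now let $c=R.T.\omega$ be arbitrary. By definition, $c^\vee=\widetilde R.\widetilde T.c_0^\vee$, where $\widetilde T=z(\upsilon_0-\widetilde R^{-1}\upsilon)$. By \eqref{eq:graph}, the subspace $R^{-1}(z^{-1}V[z^{-1}])$ is the graph of $S_R$. The maps $A$ and $A_0$ respect the polarization and the symplectic forms, and $A_0\widetilde R^{-1}=R^{-1}A$. Therefore
$$
(A_0\otimes A_0)S_{\widetilde R}=S_R=:S.
$$
Proposition~\ref{prop:Givental} now identifies the operator $\d_x$, the flow $D^\vee_f$ and a density of $H^\vee_f$ of the DR hierarchy of $c^\vee$ with
$$
D^S_{R^{-1}e},\qquad D^S_{R^{-1}Af},\qquad\theta^S_{R^{-1}Af}(R^{-1}e).
$$
By the same proposition, these correspond to $\d_x$, $D_{Af}$ and a density of $H_{Af}$ in the DR hierarchy of $c$. So there is a Miura transformation that takes $H_{Af}$ to $H^\vee_f$ and $D_{Af}$ to $D^\vee_f$.

With respect to $(\eta^\vee)^{-1}\d_x$, the Hamiltonian $H^\vee_f$ generates $D^\vee_{[f/z]_+}$, and $A[f/z]_+=\ell Af$. By Theorem~\ref{thm:BR} and Lemma~\ref{lem:unique}, this operator corresponds to $K$. Part~1 is proved.

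For Part~2, note that a product of a CohFT with classes $\Lambda(s)$ is a CohFT, so the functionals commute. The class $\Lambda(s_1)\Lambda(s_2)$ is a polynomial in $s_1+s_2=s_1s_2=\eps^2/\hbar$ of degree at most $g$, and the coefficient of $(\eps^2/\hbar)^g$ is $\lambda_g\Lambda(1)$. Hence $\hbar^g\Lambda(s_1)\Lambda(s_2)\Lambda(-1)$ is polynomial in $\eps^2$ and $\hbar$, and it equals $\eps^{2g}\lambda_g$ at $\hbar=0$. So the classical limits of our functionals are the $H^\vee_f$, and Part~2 follows from Part~1. \qed

\end{document}
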